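\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cconj}{Chern Conjecture}
\newtheorem*{mthm}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a pinching theorem for the Clifford torus]{A short proof of a scalar curvature pinching theorem for the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n\subset\mathbb{S}^{n+1}$ be a closed hypersurface with small constant mean curvature $H$, and let $S$ be the squared norm of its second fundamental form. H.~W.~Xu and Z.~Y.~Xu proved that $\beta(n,H)\le S\le\beta(n,H)+\frac n{23}$ forces $M$ to be a Clifford torus, where $\beta(n,H)$ is the largest value of $S$ among the Clifford tori of mean curvature $H$. We give a short proof that treats all $n\ge2$ at once. Its main step is Green's identity for $S$ and a convex function of the principal curvatures.
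\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\ge2$, be a closed connected hypersurface immersed in the unit sphere $\mathbb{S}^{n+1}$ with constant mean curvature $H$. We write $h$ for its second fundamental form and $S=|h|^2$. The scalar curvature equals $n(n-1)+n^2H^2-S$, so pinching it is the same as pinching $S$. By the work of Simons \cite{S}, Lawson \cite{L} and Chern, do Carmo and Kobayashi \cite{CDK}, the only closed minimal hypersurfaces with $S\le n$ are the great spheres, where $S=0$, and the minimal Clifford tori, where $S=n$. The next gap is the subject of the following form of Chern's conjecture (see \cite{XX2}).

\begin{cconj}
On a closed minimal hypersurface of $\mathbb{S}^{n+1}$ with $n\le S\le 2n$, the function $S$ is identically $n$ or identically $2n$.
\end{cconj}

The first results are due to Peng and Terng \cite{PT1,PT2}. Without assuming that $S$ is constant, they obtained the following.

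\begin{thmA}
For each $n\le5$ there is $\tau(n)>0$ such that every closed minimal hypersurface of $\mathbb{S}^{n+1}$ with $n\le S\le n+\tau(n)$ has $S\equiv n$.
\end{thmA}

Wei and Xu \cite{WX} and Zhang \cite{Z} reached dimension eight, and Ding and Xin \cite{DX} removed the restriction on the dimension.

\begin{thmB}
For $n\ge6$, every closed minimal hypersurface of $\mathbb{S}^{n+1}$ with $n\le S\le n+\frac n{23}$ has $S\equiv n$.
\end{thmB}

When $H\ne0$, the role of the value $n$ is taken by $\beta(n,H)$, where
\[
\beta(n,H)=n+\frac{n^3}{2(n-1)}H^2+\frac{n(n-2)}{2(n-1)}\sqrt{n^2H^4+4(n-1)H^2}.
\]
We also set $\mu=\frac12\big(n|H|+\sqrt{n^2H^2+4(n-1)}\big)$. Following earlier results for small $H$ in \cite{CHL,XX1}, H.~W.~Xu and Z.~Y.~Xu \cite{XX2} extended Theorem B as follows. The aim of this note is to give a simpler proof of their theorem.

\begin{mthm}
For every $n\ge2$ there is $\gamma(n)>0$ with the following property. If $M^n$ is a closed hypersurface of $\mathbb{S}^{n+1}$ with constant mean curvature $H$, and
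\[
|H|\le\gamma(n),\qquad \beta(n,H)\le S\le\beta(n,H)+\frac n{23},
\]
then $S\equiv\beta(n,H)$, and the image of $M$ is congruent to

{\rm(i)} $\mathbb{S}^{k}\big(\sqrt{\frac kn}\big)\times\mathbb{S}^{n-k}\big(\sqrt{\frac{n-k}n}\big)$ for some $1\le k\le n-1$, or

{\rm(ii)} $\mathbb{S}^{1}\big(\frac1{\sqrt{1+\mu^2}}\big)\times\mathbb{S}^{n-1}\big(\frac\mu{\sqrt{1+\mu^2}}\big)$.
\end{mthm}

The constant in Theorem B was later raised to $\frac n{22}$ by Xu and Xu \cite{XX3}, and to $\frac n{18}$ by Lei, Xu and Xu \cite{LXX1}, who also treated small constant mean curvature \cite{LXX2}. Much larger gaps are known when $S$ is constant; see \cite{YC} and the recent paper \cite{LXXZ}.

The proofs in \cite{DX,XX2,LXX1} follow one scheme. The Peng--Terng invariant $A-2B$, defined in Section 2, is bounded pointwise by an expression containing $G^{1/3}|\nabla h|^2$, where $G$ measures the failure of $\nabla^2h$ to be symmetric. This takes a long case analysis in \cite{XX2} and computations of discriminants in \cite{LXX1}. One must then estimate $\int_M|\nabla h|^3$ through $\int_M|\nabla^2h|^2$, optimize several parameters, and treat the dimensions $n\le5$ separately.

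Our proof needs none of these steps. Let $\rho$ be the difference between the largest and the smallest principal curvature. An elementary identity gives $A-2B\le\frac49\rho^2|\nabla h|^2$. The key point is that $\rho$ is a convex function of $h$. In the minimal case, Simons' equation $\Delta h=(n-S)h$ therefore implies $\frac12\Delta\rho^2\ge(n-S)\rho^2$ in the weak sense. Testing this against $b-S$, where $b$ is an upper bound for $S$, gives
\[
\int_M\rho^2|\nabla h|^2\,dM\le b\int_M\rho^2(S-n)\,dM .
\]
The right side contains no derivatives of $h$, and a single cubic inequality in one variable estimates it. For $H\ne0$ we replace $\rho^2$ by $\max\{\rho^2,\kappa\}$ with a constant $\kappa$. This confines the error terms to a set on which $G$ is large enough to absorb them.

The formulas of Section 2 are known. They go back to Simons and to Peng and Terng (see \cite{CHL,XX1} for $H\ne0$), and the symmetrization of $\nabla^2h$ is also used in \cite{YC,DX}. We rederive the Peng--Terng formulas for completeness. The use of $G$ to control $A-2B$ comes from \cite{DX}. Pointwise bounds in terms of $\rho$ occur in work on the case of constant $S$, such as \cite{YC,CW}, and the convexity of spectral functions is classical \cite{D}. The step that we have not found in the literature is Lemma \ref{green}.

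\section{Preliminaries}

After passing to a double cover if necessary, we choose a unit normal field for which $H\ge0$. Indices run from $1$ to $n$, and $h_{ijk}$, $h_{ijkl}$, $h_{ijklm}$ denote covariant derivatives in a local orthonormal frame. The tensor $h_{ijk}$ is symmetric by the Codazzi equation, and $\sum_ih_{iik}=0$. The Gauss equation and the Ricci identities are
\begin{align}
R_{ijkl}&=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+h_{ik}h_{jl}-h_{il}h_{jk},\label{gauss}\\
h_{ijkl}-h_{ijlk}&=\sum_r(h_{rj}R_{rikl}+h_{ir}R_{rjkl}),\label{ric1}\\
h_{ijklm}-h_{ijkml}&=\sum_r(h_{rjk}R_{rilm}+h_{irk}R_{rjlm}+h_{ijr}R_{rklm}).\label{ric2}
\end{align}
Tracing \eqref{ric1} gives Simons' equation
\begin{equation}\label{simons}
\Delta h_{ij}=(n-S)h_{ij}+nH\Big(\sum_kh_{ik}h_{kj}-\delta_{ij}\Big).
\end{equation}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the principal curvatures. From \eqref{simons},
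\begin{equation}\label{lapS}
\tfrac12\Delta S=|\nabla h|^2-F,\qquad F:=S(S-n)+n^2H^2-nH\sum_i\lambda_i^3 .
\end{equation}
In a frame with $h_{ij}=\lambda_i\delta_{ij}$ at the point considered, put
\[
A=\sum_{i,j,k}h_{ijk}^2\lambda_i^2,\qquad B=\sum_{i,j,k}h_{ijk}^2\lambda_i\lambda_j,\qquad C=\sum_{i,j,k}h_{ijk}^2\lambda_i,
\]
\[
G=\sum_{i,j}(\lambda_i-\lambda_j)^2(1+\lambda_i\lambda_j)^2,\qquad \rho=\lambda_1-\lambda_n .
\]

We quote two classical facts.

\begin{proposition}\label{classical}
{\rm(i) (See \cite{O,AC}.)} If $a_1\ge\dots\ge a_n$ and $\sum_ia_i=0$, then
\[
\sum_ia_i^3\le\frac{n-2}{\sqrt{n(n-1)}}\Big(\sum_ia_i^2\Big)^{3/2},
\]
with equality if and only if $a_2=\dots=a_n$.

{\rm(ii) (See \cite{CDK,L}.)} Suppose that $\nabla h=0$ and that $M$ is not totally umbilic. Then, for some $s>0$ and $1\le k\le n-1$, the principal curvatures are $s$ and $-1/s$ with multiplicities $k$ and $n-k$, and the image of $M$ is congruent to $\mathbb{S}^k\big(\frac1{\sqrt{1+s^2}}\big)\times\mathbb{S}^{n-k}\big(\frac s{\sqrt{1+s^2}}\big)$.
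\end{proposition}

\begin{lemma}\label{sign}
If $S\ge\beta(n,H)$, then $F\ge0$. If moreover $F=0$, then $S=\beta(n,H)$, and either $H=0$ or $\lambda_2=\dots=\lambda_n$.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_i(\lambda_i-H)^2=S-nH^2$. By Proposition \ref{classical}(i),
\begin{align*}
F&=\Phi^2-n(1+H^2)\Phi-nH\sum_i(\lambda_i-H)^3\\
&\ge\Phi\Big[\Phi-\frac{n(n-2)}{\sqrt{n(n-1)}}H\sqrt\Phi-n(1+H^2)\Big].
\end{align*}
The bracket is a quadratic polynomial in $\sqrt\Phi$ with one negative root and the positive root $\sqrt{\beta(n,H)-nH^2}$. Both assertions follow.
\end{proof}

The next lemma is the form in which we use the formulas of Peng and Terng.

\begin{lemma}\label{PT}
We have
\begin{align}
\int_MG\,dM&=\int_M\Big[2(A-2B)-2|\nabla h|^2+\frac12|\nabla S|^2\Big]dM,\label{PT1}\\
\frac34\int_MG\,dM&\ge\int_M\Big[(2n-S)|\nabla h|^2-\frac34|\nabla S|^2+3nHC\Big]dM.\label{PT2}
\end{align}
\end{lemma}

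\begin{proof}
In this proof $\sum$ runs over all indices. In a principal frame we have $R_{ijkl}=(1+\lambda_i\lambda_j)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$, and \eqref{ric1} reads $h_{ijkl}-h_{ijlk}=(\lambda_i-\lambda_j)R_{ijkl}$. Hence
\begin{equation}\label{G}
G=\frac12\sum(h_{ijkl}-h_{ijlk})^2=\sum h_{ijkl}(h_{ijkl}-h_{ijlk})=2\sum h_{ijkl}h_{rj}R_{rikl}.
\end{equation}
Since $\sum_ih_{iij}=0$ and $\nabla_jS=2\sum_i\lambda_ih_{iij}$,
\begin{align*}
Z:=\sum h_{ijk}h_{rjl}R_{rikl}&=\sum(1+\lambda_r\lambda_i)(h_{ijr}^2-h_{iij}h_{rrj})\\
&=|\nabla h|^2+B-\frac14|\nabla S|^2 .
\end{align*}
Differentiating \eqref{gauss} gives $\sum_l\nabla_lR_{rikl}=(\lambda_i-\lambda_r)h_{rik}$. Integrating the last expression in \eqref{G} by parts in the index $l$, we get
\[
\int_MG\,dM=-2\int_M(Z+B-A)\,dM,
\]
which is \eqref{PT1}.

Now let $N=\sum h_{ijkl}h_{ijlk}$, so that $|\nabla^2h|^2=N+G$ by \eqref{G}. As $h_{ijkl}$ is symmetric in its first three indices,
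\begin{equation}\label{sym}
0\le\frac1{16}\sum(h_{ijkl}+h_{jkli}+h_{klij}+h_{lijk})^2=\frac{|\nabla^2h|^2+3N}4=N+\frac G4 .
\end{equation}
Integration by parts gives $\int_MN\,dM=-\int_M\sum h_{ijk}h_{ijlkl}\,dM$. By \eqref{ric2} and \eqref{simons},
\begin{align*}
\sum h_{ijk}h_{ijlkl}
&=\sum h_{ijk}\nabla_k\Delta h_{ij}+2Z+\sum h_{ijk}^2(n-1+nH\lambda_k-\lambda_k^2)\\
&=\Big[(n-S)|\nabla h|^2-\frac12|\nabla S|^2+2nHC\Big]+2Z\\
&\qquad+(n-1)|\nabla h|^2+nHC-A\\
&=(2n+1-S)|\nabla h|^2-(A-2B)-|\nabla S|^2+3nHC .
\end{align*}
Integrating \eqref{sym} and eliminating $\int_M(A-2B)\,dM$ by \eqref{PT1}, we obtain \eqref{PT2}.
\end{proof}

\section{Estimate for $A-2B$}

We begin with a pointwise bound.

\begin{lemma}\label{pointwise}
$A-2B\le\frac49\rho^2|\nabla h|^2$.
\end{lemma}

\begin{proof}
By the symmetry of $h_{ijk}$,
\begin{align*}
9(A-2B)&=2\sum_{i,j,k}h_{ijk}^2\big[(\lambda_i-\lambda_j)^2+(\lambda_j-\lambda_k)^2+(\lambda_k-\lambda_i)^2\big]\\
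&\qquad-\sum_{i,j,k}h_{ijk}^2(\lambda_i+\lambda_j+\lambda_k)^2 .
\end{align*}
The square bracket is at most $2\rho^2$, because $(x-y)^2+(y-z)^2\le(x-z)^2$ whenever $x\ge y\ge z$.
\end{proof}

In the rest of this section we assume that
\begin{equation}\label{pinch}
0\le H\le1,\qquad n\le S\le b:=\frac{23}{22}n .
\end{equation}
The symbol $O(H)$ stands for a function whose absolute value is at most $H$ times a constant depending only on $n$. Since $|\lambda_i|\le\sqrt b$, we have $F=S(S-n)+O(H)$. The following lemma is the main step.

\begin{lemma}\label{green}
Let $\kappa>0$ be a constant and $E=\{p\in M:\rho^2(p)\ge\kappa\}$. Then
\[
\int_M(\rho^2-\kappa)|\nabla h|^2dM\le\int_E\big[(S-n)(b\rho^2-\kappa S)+O(H)\big]dM .
\]
\end{lemma}

\begin{proof}
We approximate $w=\max\{\rho^2,\kappa\}$ by smooth functions. For an integer $m\ge1$ and $y\in\mathbb{R}^n$, let
\[
\Psi_m(y)=\Big(\kappa^m+\sum_{i,j}(y_i-y_j)^{2m}\Big)^{1/m},\qquad w_m=\Psi_m(\lambda_1,\dots,\lambda_n).
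\]
The function $\Psi_m$ is smooth. It is also convex, being the square of the $\ell^{2m}$ norm of an affine function of $y$. The function $w_m$ is smooth on $M$, since $w_m^m$ is positive and is a symmetric polynomial in the $\lambda_i$. Moreover $w\le w_m\le(n^2+1)^{1/m}w$, so $w_m\to w$ uniformly.

Fix $p\in M$, and extend a principal frame at $p$ by parallel transport along the geodesics issuing from $p$. Near $p$ we have $h_{ii}=\sum_kc_{ik}\lambda_k$, where the $c_{ik}$ are the squares of the entries of an orthogonal matrix. Thus
\[
h_{ii}-h_{jj}=\sum_{k,l}c_{ik}c_{jl}(\lambda_k-\lambda_l),
\]
and all rows and columns of $(c_{ik})$ sum to $1$. Jensen's inequality gives $\sum_{i,j}(h_{ii}-h_{jj})^{2m}\le\sum_{k,l}(\lambda_k-\lambda_l)^{2m}$. Together with the convexity of $\Psi_m$, this shows that near $p$
\[
w_m\ge\Psi_m(h_{11},\dots,h_{nn})\ge w_m(p)+\sum_i\frac{\partial\Psi_m}{\partial y_i}\big(\lambda(p)\big)\,\big(h_{ii}-\lambda_i(p)\big),
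\]
with equality at $p$. In our frame the Laplacian of the function $h_{ii}$ at $p$ is given by \eqref{simons}. Comparing Laplacians at $p$, we find
\begin{align*}
\frac12\Delta w_m&\ge w_m^{1-m}\sum_{i,j}(\lambda_i-\lambda_j)^{2m-1}(\Delta h_{ii}-\Delta h_{jj})\\
&=-w_m^{1-m}\sum_{i,j}(\lambda_i-\lambda_j)^{2m}\big[S-n-nH(\lambda_i+\lambda_j)\big]\\
&\ge-(S-n+cH)\,v_m,
\end{align*}
where $c=2n\sqrt b$ and $v_m=w_m^{1-m}\sum_{i,j}(\lambda_i-\lambda_j)^{2m}$. The point $p$ was arbitrary, so this holds on all of $M$. Since $S\le b$, Green's identity and \eqref{lapS} give
\begin{align*}
\int_Mw_m(|\nabla h|^2-F)\,dM&=\frac12\int_M(S-b)\Delta w_m\,dM\\
&\le\int_M(b-S)(S-n+cH)\,v_m\,dM .
\end{align*}
We have $0\le v_m\le w_m$ everywhere, and $w_m\to\rho^2$ on $E$. Outside $E$ we have $v_m\le n^2w_m(\rho^2/\kappa)^m\to0$. By bounded convergence,
\[
\int_Mw\,(|\nabla h|^2-F)\,dM\le\int_E(b-S)(S-n+cH)\rho^2\,dM .
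\]
On the left, $w$ may be replaced by $w-\kappa$, because $\int_M(|\nabla h|^2-F)\,dM=0$. The function $w-\kappa$ equals $\rho^2-\kappa$ on $E$ and vanishes elsewhere. Therefore
\begin{align*}
\int_M(\rho^2-\kappa)|\nabla h|^2dM&\le\int_M(w-\kappa)|\nabla h|^2dM\\
&\le\int_E\big[(\rho^2-\kappa)F+(b-S)(S-n+cH)\rho^2\big]dM .
\end{align*}
On $E$ we have $0\le\rho^2-\kappa\le\rho^2\le2b$. Substituting $F=S(S-n)+O(H)$ turns the last integrand into $(S-n)(b\rho^2-\kappa S)+O(H)$.
\end{proof}

It remains to compare this integrand with $G$.

\begin{lemma}\label{main}
Let $\kappa=\big(\frac76+\frac2n\big)b$. There is $\gamma_1(n)>0$ such that, if \eqref{pinch} holds and $H\le\gamma_1(n)$, then
\[
\int_M(A-2B)\,dM\le\frac49\int_M\Big(\kappa|\nabla h|^2+\frac G{10}\Big)dM .
\]
\end{lemma}

\begin{proof}
At a point of $E$, define $t$ by $\rho^2=S+2+St$. Since $n\le S\le b$,
\[
0\le b\rho^2-\kappa S=b\Big(\rho^2-\frac76S-\frac{2S}n\Big)\le bS\Big(t-\frac16\Big).
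\]
In particular $t\ge\frac16$. Also $S^2-23b(S-n)=(b-S)(22b-S)\ge0$, and hence
\begin{equation}\label{a}
(S-n)(b\rho^2-\kappa S)\le\frac{S^3}{23}\Big(t-\frac16\Big).
\end{equation}
On the other hand, $-2(1+\lambda_1\lambda_n)=\rho^2-\lambda_1^2-\lambda_n^2-2\ge St>0$. Keeping only the terms $(i,j)=(1,n)$ and $(n,1)$ of $G$, we get
\begin{equation}\label{b}
G\ge2\rho^2(1+\lambda_1\lambda_n)^2\ge\frac{S^3}2(t^3+t^2).
\end{equation}
Since $\frac{87}{100}>\frac{20}{23}$,
\begin{align*}
t^3+t^2&=\Big(t-\frac3{10}\Big)^2\Big(t+\frac85\Big)+\frac{87}{100}\Big(t-\frac16\Big)+\frac1{1000}\\
&\ge\frac{20}{23}\Big(t-\frac16\Big)+\frac1{1000}.
\end{align*}
Combining this with \eqref{a} and \eqref{b}, we obtain
\[
(S-n)(b\rho^2-\kappa S)+\frac{n^3}{20000}\le\frac G{10}\qquad\text{on }E .
\]
Choose $\gamma_1(n)$ so that the term $O(H)$ in Lemma \ref{green} is at most $n^3/20000$ for $H\le\gamma_1(n)$. As $G\ge0$ on $M$, that lemma gives
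\[
\int_M\rho^2|\nabla h|^2dM\le\int_M\Big(\kappa|\nabla h|^2+\frac G{10}\Big)dM,
\]
and the assertion follows from Lemma \ref{pointwise}.
\end{proof}

\section{Proof of Main Theorem}

The function $\beta(n,H)$ is continuous in $H$, and $\beta(n,H)\ge\beta(n,0)=n$. We may therefore choose $0<\gamma(n)\le\min\{1,\gamma_1(n)\}$ such that
\[
\beta(n,H)+\frac n{23}\le b\quad\text{and}\quad 4\sqrt b\,H\le\frac1{500}\qquad\text{for }0\le H\le\gamma(n).
\]

\begin{proof}[Proof of Main Theorem]
The hypotheses imply \eqref{pinch}, and $F\ge0$ by Lemma \ref{sign}. Put $I=\int_M|\nabla h|^2dM$, so that $\int_MF\,dM=I$ by \eqref{lapS}. Multiplying \eqref{lapS} by $S-n$ and integrating, we get
\begin{equation}\label{gradS}
\int_M\Big[(S-n)|\nabla h|^2+\frac12|\nabla S|^2\Big]dM=\int_M(S-n)F\,dM\le\frac n{22}I .
\end{equation}
Both terms on the left are nonnegative. We now bound $\int_MG\,dM$ from below and from above.

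Since $|C|\le\sqrt b\,|\nabla h|^2$, inequalities \eqref{PT2} and \eqref{gradS} give
\[
\frac34\int_MG\,dM\ge\Big(n-\frac32\cdot\frac n{22}-3n\sqrt b\,H\Big)I .
\]
Hence
\begin{equation}\label{lower}
\int_MG\,dM\ge\Big(\frac{41}{33}-\frac1{500}\Big)nI .
\end{equation}
By \eqref{PT1}, Lemma \ref{main} and \eqref{gradS},
\[
\int_MG\,dM\le\Big(\frac89\kappa-2+\frac n{22}\Big)I+\frac4{45}\int_MG\,dM .
\]
The coefficient of $I$ equals $\frac{61}{54}n-\frac{14}{99}$. Hence
\begin{equation}\label{upper}
\int_MG\,dM\le\frac{45}{41}\cdot\frac{61}{54}\,nI=\frac{305}{246}\,nI .
\end{equation}
Since $\frac{305}{246}<1.24<\frac{41}{33}-\frac1{500}$, inequalities \eqref{lower} and \eqref{upper} force $I=0$.

Thus $\nabla h=0$, and $F\equiv0$ by \eqref{lapS}. Lemma \ref{sign} shows that $S\equiv\beta(n,H)$. In particular $S>nH^2$, so $M$ is not totally umbilic and Proposition \ref{classical}(ii) applies, with
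\[
ks-\frac{n-k}s=nH .
\]
If $H=0$, then $s^2=(n-k)/k$, which is case (i). If $H>0$, then $k=1$ by Lemma \ref{sign}. The equation above gives $s=\mu$, which is case (ii).
\end{proof}

We close with a remark on the constant. The upper pinching bound was used only in the form $S\le\frac{23}{22}n$. For $H=0$ the argument therefore also proves the theorem of \cite{XX3} with the constant $\frac n{22}$, in every dimension. It does not reach the constant $\frac n{18}$ of \cite{LXX1,LXX2}.

\end{document}
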